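# ADMISSIBLE AND PROBABILISTIC BOUNDARY BEHAVIOR OF PLURISUBHARMONIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Let $v$ be an arbitrary plurisubharmonic function on a bounded Lipschitz domain in $\mathbb C^n$. I compare its upper limits along conditioned Brownian paths, in cones, and in the larger admissible regions. Tanner proved that a pluriharmonic function on the ball converges nontangentially wherever it converges along conditioned paths. I extend this to a probabilistic formula for the nontangential upper limit of $v$ at every boundary point. I then show that the three upper limits agree almost everywhere and that, on $C^{1,\gamma}$ domains, the three maximal functions have comparable distribution functions. The regions treated include Stein's on any $C^{1,1}$ domain, and those given by the Kobayashi metric on convex domains of finite type and on pseudoconvex domains of finite type in $\mathbb C^2$.

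## 1. Introduction.

### 1.1. Definitions and notation.

Throughout, $D\subset\mathbb C^n$, $n\ge2$, is a bounded Lipschitz domain, not necessarily pseudoconvex, with a base point $o$. Write $\delta(z)=\operatorname{dist}(z,\partial D)$, $\sigma$ for surface measure on $\partial D$, $B(z,r)$ for Euclidean balls and $\mathbb B=B(0,1)$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

There are $r_0,c_0\in(0,1)$ and unit vectors $e_\zeta$, $\zeta\in\partial D$, such that
$$w+te_\zeta\in D,\qquad \delta(w+te_\zeta)\ge c_0(\delta(w)+t)\tag{1}$$
whenever $w\in\overline D\cap B(\zeta,r_0)$ and $0<t\le r_0$. Put $a_0=2/c_0$.

Under $\mathbb P$, let $Z_t$ be Brownian motion started at $o$, with exit time $\tau$ from $D$ and exit distribution $\omega$. For $W$ relatively closed in $D$, let $T_W=\inf\{t\ge0:Z_t\in W\}$.

**DEFINITION 1.1.** For $\theta\in\partial D$, let $h_\theta$ be the Martin kernel with $h_\theta(o)=1$, and let $\mathbb P_\theta$ be the $h_\theta$-transform of $\mathbb P$. Thus
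$$\mathbb P_\theta(T_W<\tau)=\mathbb E[h_\theta(Z_{T_W});T_W<\tau].\tag{2}$$
For a Borel function $v$ on $D$, the *Brownian upper limit* $v_B(\theta)$ is the $\mathbb P_\theta$-a.s. value of $\limsup_{t\uparrow\tau}v(Z_t)$. It is a constant by the zero–one law [2, 9].

**DEFINITION 1.2.** For $a>1$, let $\Gamma_a(\theta)=\{z\in D:|z-\theta|<a\delta(z)\}$. The *nontangential upper limit* of $v$ is
$$v_N(\theta)=\sup_{a>1}\ \limsup_{\Gamma_a(\theta)\ni z\to\theta}v(z).$$
An upper limit along a set that does not accumulate at $\theta$ is $-\infty$.

As in Krantz [15], the larger regions will be metric neighborhoods of cones.

**DEFINITION 1.3.** A continuous family of complex norms $\|\cdot\|_z$, $z\in D$, on $\mathbb C^n$ is an *admissible metric* if the following hold for some $A\ge1$ and $0<\varepsilon\le1$.

(M1) $\|X\|_z\le A|X|/\delta(z)$.

(M2) For each $z$ there is an injective holomorphic map $\Phi_z:\mathbb B\to D$ with $\Phi_z(0)=z$ such that, for $\xi\in\mathbb B$ and $X\neq0$, the ratios
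$$\frac{\|\Phi_z'(\xi)X\|_{\Phi_z(\xi)}}{|X|},\qquad\frac{\delta(\Phi_z(\xi))}{\delta(z)},\qquad\frac{|\det\Phi_z'(\xi)|}{|\det\Phi_z'(0)|}$$
lie in $[1/A,A]$.

(M3) For each $K$ there is $C_K$ such that $\|X\|_w\le C_K(\delta(z)/\delta(w))^\varepsilon\|X\|_z$ whenever $|z-w|\le K\delta(w)$.

If $d$ is the associated path distance, the *admissible regions* are
$$\mathcal A_R(\theta)=\{z\in D:d(z,\Gamma_{a_0}(\theta))<R\},\qquad R>0.$$

Section 3.1 verifies the following examples.

(a) On any Lipschitz domain, $|X|/\delta(z)$ is admissible.

(b) If $D$ has a $C^{1,\gamma}$ defining function $\rho$, $0<\gamma\le1$, there is an admissible metric for which each set
$$\{z\in D:\ |\partial\rho(\theta)(z-\theta)|+|z-\theta|^{1+\gamma}<\alpha\delta(z)\}\tag{3}$$
lies in $\mathcal A_R(\theta)$ for some $R=R(\alpha)$. Here $\partial\rho(z)X=\sum_j\rho_{z_j}(z)X_j$. For $\gamma=1$, the sets (3) contain the regions of Korányi [14] and Stein [19].

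(c) If $D$ is smooth, of finite type, and either convex or a pseudoconvex domain in $\mathbb C^2$, then its Kobayashi metric is comparable to an admissible metric.

**DEFINITION 1.4.** For $u:D\to\mathbb R$, let $\mathcal L_u$, $L_u$ and $K_u$ be the sets of $\theta\in\partial D$ at which $u$ has a finite limit along $\mathbb P_\theta$-almost every path, in all cones, and in all admissible regions, respectively. For a function $v$, define the maximal functions
$$v^*=\sup_{t<\tau}v(Z_t),\qquad N_av(\theta)=\sup_{\Gamma_a(\theta)}v,\qquad M_Rv(\theta)=\sup_{\mathcal A_R(\theta)}v.$$

### 1.2. History and results.

The comparison of $\mathcal L_u$ with $L_u$ goes back to Doob [9] and to Brelot and Doob [3]. For harmonic functions in the plane the two sets agree almost everywhere, and Burkholder, Gundy and Silverstein [5] compared the distributions of the Brownian and nontangential maximal functions. In $\mathbb R^3$ the sets can differ by a set of positive measure [4]. Tanner [20] proved that $\mathcal L_u\subset L_u$ for pluriharmonic $u$ on $\mathbb B$. Chen, Durrett and Ma [7] reached regions larger than cones by replacing Brownian motion with other diffusions.

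On the analytic side, Stein [19] and Barker [1] showed that admissible boundedness of a holomorphic function gives admissible convergence almost everywhere. The work closest to this paper, apart from [20], is by Krantz [16]. His Theorem 4 is such a local Fatou theorem on strongly pseudoconvex domains and on the domains in (c). His Theorem 5 says that a holomorphic function on the ball which is nontangentially bounded on a set is admissibly bounded almost everywhere on it, and he remarks that this should be read as a model for a more general result. Kim and Park [13] bounded the admissible maximal function of a nonnegative plurisubharmonic function on the ball by the radial one in $L^p$ norm.

In the results below, $D$ carries any admissible metric, and no growth condition is placed on the functions. The first theorem contains Tanner's and supplies a converse.

**THEOREM 1.1.** *Let $v$ be plurisubharmonic on $D$, let $\theta\in\partial D$, and put*
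$$Y_r(v)=\sup\{v(Z_t):t<\tau,\ r\le|Z_t-\theta|\le2r\}.$$
*Then*
$$v_N(\theta)=\inf\Big\{\lambda\in\mathbb R:\lim_{r\to0}\mathbb P_\theta(Y_r(v)>\lambda)=0\Big\}\le v_B(\theta).$$
*In particular, a pluriharmonic $u$ has nontangential limit $\ell$ at $\theta$ if and only if $Y_r(|u-\ell|)\to0$ in $\mathbb P_\theta$-probability, and $\mathcal L_u\subset L_u$.*

The next two theorems are the main results.

**THEOREM 1.2.** *Let $v$ be plurisubharmonic on $D$. For $\sigma$-almost every $\theta$, and all $a>1$ and $R>0$,*
$$\limsup_{\mathcal A_R(\theta)\ni z\to\theta}v(z)=\limsup_{\Gamma_a(\theta)\ni z\to\theta}v(z)=v_B(\theta).$$

**THEOREM 1.3.** *Let $a>1$ and $R>0$. There is a constant $C$ such that, for every plurisubharmonic $v$ on $D$ and every real $\lambda$,*
$$\sigma(M_Rv>\lambda)\le C\sigma(N_av>\lambda),\tag{4}$$
$$C^{-1}\omega(N_av>\lambda)\le\mathbb P(v^*>\lambda)\le C\omega(N_av>\lambda).\tag{5}$$
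*If $\partial D$ is $C^{1,\gamma}$, then, uniformly in $v$ and $\lambda$,*
$$\sigma(M_Rv>\lambda)\asymp\sigma(N_av>\lambda)\asymp\mathbb P(v^*>\lambda).$$

The level $\lambda$ is the same on both sides, so these inequalities can be integrated against any increasing function, however rapidly it grows. To my knowledge (4) is new even for the modulus of a holomorphic function on the ball.

**COROLLARY 1.1.** *Let $u$ be pluriharmonic on $D$. At almost every $\theta$, either $u$ has one and the same finite limit in all admissible regions and along $\mathbb P_\theta$-almost every path, or $u$ is unbounded above and below in every cone and along $\mathbb P_\theta$-almost every path. In particular,*
$$\mathcal L_u\overset{\rm a.e.}{=}L_u\overset{\rm a.e.}{=}K_u.$$

For $D=\mathbb B$, this last display can also be obtained from [20], [16] and the classical theory of conjugate functions. I do not claim that case as new. The proofs here do not use [16].

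Two restrictions in these theorems are necessary: cones cannot be enlarged at a single point, and (M3) needs a positive exponent.

**THEOREM 1.4.** (i) *Let $z_k\in\mathbb B$ tend to $\theta\in\partial\mathbb B$, and suppose no cone $\Gamma_a(\theta)$ contains the sequence. Then there is a pluriharmonic $u$ on $\mathbb B$ with $\theta\in\mathcal L_u$ and $\sup_ku(z_k)=\infty$.*

(ii) *Theorem 1.2 is false if $\varepsilon=0$ is allowed in* (M3).

For almost everywhere convergence in the ball, the complex tangential width of the Korányi regions is known to be optimal already for bounded holomorphic functions [10].

## 2. Brownian bounds imply admissible bounds.

### 2.1. Motivation and layout.

Everything depends on the shape of the relatively closed sets
$$F_\lambda=\{z\in D:v(z)\ge\lambda\}.$$
Tanner's observation is that such a set meets every small complex circle centered at one of its points, so that Brownian motion can find it.

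If $v$ is known to be bounded above, one passes from cones to admissible regions by averaging over polydiscs, as in [19, 1]. For arbitrary $v$ this fails, since a tiny part of the polydisc may carry enormous values. I average $-\log\operatorname{dist}(\cdot,F_\lambda)$ instead, which does not involve the size of $v$. This is the mechanism of Hartogs' extension lemma. It allows a metric ball that misses $F_\lambda$ to be pushed toward the boundary for as long as a neighborhood of $F_\lambda$ has small density. Each push costs part of the radius, and (M3) restores that part at the next scale.

Section 2.2 gives the hitting estimates and Section 2.3 the geometry of metric balls. Section 2.4 shows that large density is rare. The pushing argument is in Section 2.5, and Theorems 1.1–1.3 are proved in Section 2.6. Constants may depend on $D$, $o$ and the metric, but never on $v$, $\lambda$ or $\theta$.

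### 2.2. Probability estimates.

For $W\subset D$, define its *shadow*, a relatively open subset of $\partial D$, by
$$S_a(W)=\{\theta:\Gamma_a(\theta)\cap W\ne\emptyset\}=\partial D\cap\bigcup_{z\in W}B(z,a\delta(z)).$$
Let $G$ be the Green function and $\omega^z$ harmonic measure from $z$. I use the following standard facts about Lipschitz domains; see [8], [12, Sections 4 and 5] and [2, Chapter III].

The measure $\omega$ is doubling and has the same null sets as $\sigma$. One has $\mathbb P=\int\mathbb P_\theta\,d\omega(\theta)$, and $Z_t\to\theta$ as $t\uparrow\tau$, $\mathbb P_\theta$-a.s. For $a>1$, $\omega^z(B(z,a\delta(z)))\ge c_a$. Finally, for some $\beta>0$,
$$G(o,z)h_\theta(z)\ge c_a\delta(z)^{2-2n}\qquad(z\in\Gamma_a(\theta)),\tag{6}$$
$$h_\theta(z)\le C\,\frac{(\delta(z)/|z-\theta|)^\beta}{\omega(B(\theta,|z-\theta|))}\qquad(z\in D).\tag{7}$$

**LEMMA 2.1.** (i) *If $W$ is relatively closed, then $\mathbb P(T_W<\tau)\le C_a\,\omega(S_a(W))$.*

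(ii) *If $W=\{z\in D:r\le|z-\theta|\le2r,\ \delta(z)\le\eta r\}$, then $\mathbb P_\theta(T_W<\tau)\le C\eta^\beta$.*

PROOF. From any point of $W$, Brownian motion exits through $S_a(W)$ with probability at least $c_a$. The strong Markov property gives (i). In (ii), $S_2(W)\subset B(\theta,6r)$, and $h_\theta\le C\eta^\beta/\omega(B(\theta,r))$ on $W$ by (7). Now use (2), (i) and doubling. $\square$

The next estimate is essentially Tanner's, with Frostman's lemma in place of his explicit measure.

**PROPOSITION 2.1.** *Let $v$ be plurisubharmonic, $z\in\Gamma_a(\theta)$, and $W=\{w\in\overline{B(z,\delta(z)/4)}:v(w)\ge v(z)\}$. Then $\mathbb P_\theta(T_W<\tau)\ge c_a>0$.*

PROOF. Write $\delta=\delta(z)$. By the maximum principle, the compact set $W$ meets each circle $\{z+e^{i\phi}X:\phi\in\mathbb R\}$ with $|X|\le\delta/4$. So the images of $W$ under the rotations $z+X\mapsto z+e^{i\phi}X$ cover $B(z,\delta/4)$. A subset of $W$ of diameter $s$ sweeps out volume at most $C\delta s^{2n-1}$ under these rotations. Hence $W$ has $(2n-1)$-dimensional Hausdorff content at least $c\delta^{2n-1}$.

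Frostman's lemma [17, Theorem 8.8] gives a measure $\mu$ on $W$ with $\mu(W)\ge c\delta^{2n-1}$ and $\mu(B(x,s))\le s^{2n-1}$ for all $x,s$. Its Green potential satisfies
$$G\mu\le C\int_0^\infty\min(s,\delta)^{2n-1}s^{1-2n}\,ds\le C\delta.$$
We have $W\subset\Gamma_{2a}(\theta)$, and $h_\theta\asymp h_\theta(z)$ on $W$ by Harnack's inequality. Thus (6) gives $G\mu(o)\ge c\delta/h_\theta(z)$.

The potential is harmonic off $W$ and tends to zero at $\partial D$, so optional stopping yields $G\mu(o)\le C\delta\,\mathbb P(T_W<\tau)$. Therefore $\mathbb P(T_W<\tau)\ge c/h_\theta(z)$, and (2) finishes the proof. $\square$

### 2.3. Metric balls.

Let $B_d(z,R)$ be the open ball for $d$, and $B_d(z)=B_d(z,1)$. Put $V(z)=\operatorname{vol}\{X:\|X\|_z<1\}$. By (M2),
$$V(\Phi_z(\xi))\asymp|\det\Phi_z'(\xi)|^2\asymp V(z)\qquad(\xi\in\mathbb B).\tag{8}$$
Also, with $a_1=a_0/c_0$, (1) shows that
$$y+te_\zeta\in\Gamma_{a_1}(\theta)\quad\text{if }y\in\Gamma_{a_0}(\theta)\cap B(\zeta,r_0),\ 0\le t\le r_0.\tag{9}$$

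**LEMMA 2.2.** *Let $R>0$. The following hold, with constants that may depend on $R$.*

(a) *$B_d(z,s/A)\subset\Phi_z(s\mathbb B)\subset B_d(z,As)$ for $0<s<1$.*

(b) *For $w\in B_d(z,R)$, we have $\delta(w)\asymp\delta(z)$, $V(w)\asymp V(z)$ and $|w-z|\le C\delta(z)^\varepsilon$. Moreover $\operatorname{vol}B_d(z,R)\asymp V(z)$.*

(c) *If $|z-w|\le K\min(\delta(z),\delta(w))$, then $d(z,w)\le C_K$.*

(d) *If $B_d(z,R)\subset B(\zeta,r_0)$, $0<s\le R$ and $0\le t\le r_0$, then*
$$B_d(z,s)+te_\zeta\subset B_d\big(z+te_\zeta,\ C(1+t/\delta(z))^{-\varepsilon}s\big).$$

(e) *On $\mathcal A_R(\theta)$, $|z-\theta|\le C\delta(z)^\varepsilon$. Each cone $\Gamma_a(\theta)$ lies in $\mathcal A_{R'}(\theta)$ for some $R'=R'(a)$.*

PROOF. The map $\Phi_z$ changes lengths by a factor between $1/A$ and $A$, which gives (a).

The comparisons of $\delta$ and $V$ in (b) follow from (a), (M2) and (8) by cutting a path into short pieces. Taking $w=o$ in (M3) gives $|X|\le C\delta(z)^\varepsilon\|X\|_z$, and integrating along a path bounds $|w-z|$. The lower volume bound follows from (a) and (8). A ball $B_d(w,1/(2A))$ lies in $\Phi_w(\frac12\mathbb B)$. It therefore has volume at most $CV(w)$ and is covered by a bounded number of balls of radius $1/(4A)$. Since $d$ is a path distance, induction on the radius covers $B_d(z,R)$ by a bounded number of such balls. This gives the upper volume bound.

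Part (c) follows from (M1) and the Harnack chain property of Lipschitz domains.

For (d), a path from $z$ of length less than $s$ stays in $B_d(z,R)$. At each of its points $y$, (1) and (M3) give $\|X\|_{y+te_\zeta}\le C(1+t/\delta(y))^{-\varepsilon}\|X\|_y$. Use $\delta(y)\asymp\delta(z)$ and integrate.

The first part of (e) follows from (b). For the second, apply (c) to $z\in\Gamma_a(\theta)$ and the point $\theta+\min(\delta(z),r_0)e_\theta\in\Gamma_{a_0}(\theta)$. $\square$

### 2.4. Densities and shadows.

**DEFINITION 2.1.** For $W\subset D$, put
$$W^+=\{w\in D:\operatorname{dist}(w,W)<\delta(w)/2\},\qquad\Theta_W(z)=\frac{\operatorname{vol}(W^+\cap B_d(z))}{\operatorname{vol}B_d(z)}.$$

**LEMMA 2.3.** *For $W\subset D$, $a>1$ and $R,\eta>0$,*
$$\sigma\Big\{\theta:\sup_{\mathcal A_R(\theta)}\Theta_W>\eta\Big\}\le\frac{C_{a,R}}{\eta}\,\sigma(S_a(W)).$$

PROOF. We may assume $a\le2$. Put $U=S_a(W)$, $H=\{\Theta_W>\eta\}$ and $\Delta(z)=S_4(B_d(z))$. The set to be estimated is $\bigcup_{z\in H}S_{a_0}(B_d(z,R))$. I prove three facts and then make a Vitali selection.

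First,
$$\sigma(U\cap\Delta(z))\ge c\eta V(z)/\delta(z)\qquad(z\in H).\tag{10}$$
Given $w\in W^+$, choose $x\in W$ with $|x-w|<\delta(w)/2$. The set $\partial D\cap B(x,a\delta(x))$ lies in $U\cap B(w,4\delta(w))$ and contains a surface ball of radius $(a-1)\delta(x)$. Hence $\sigma(U\cap B(w,4\delta(w)))\ge c\delta(w)^{2n-1}$. Integrating over $w\in W^+\cap B_d(z)$ and using Fubini's theorem gives
$$c\,\delta(z)^{2n-1}\eta V(z)\le C\delta(z)^{2n}\sigma(U\cap\Delta(z)),$$
which is (10).

Second, for any $a'>1$ and $R'>0$,
$$\sigma\big(S_{a'}(B_d(z,R'))\big)\le C_{a',R'}V(z)/\delta(z).\tag{11}$$
If $\theta$ is in this shadow, choose $w\in B_d(z,R')\cap\Gamma_{a'}(\theta)$. By (M1), $B(w,\delta(w)/2)$ lies in $B_d(z,R'+A)\cap B(\theta,C\delta(z))$. That intersection thus has volume at least $c\delta(z)^{2n}$. The integral of its volume with respect to $d\sigma(\theta)$ is at most $C\delta(z)^{2n-1}V(z)$, and (11) follows.

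Third, there are $a'$ and $R'$, depending on $R$, such that
$$S_{a_0}(B_d(z',R))\subset S_{a'}(B_d(z,R'))\quad\text{if }\Delta(z)\cap\Delta(z')\ne\emptyset,\ \delta(z')\le2\delta(z).\tag{12}$$
Put $t=\delta(z)$. If $t$ exceeds a fixed threshold, a large $a'$ makes the right side all of $\partial D$. So assume $t$ is small. Choose $\zeta\in\Delta(z)\cap\Delta(z')$, and points $w\in B_d(z)$ and $w'\in B_d(z')$ in $\Gamma_4(\zeta)$. Then $|w-w'|\le Ct$ and $B_d(w',R+1)\subset B(\zeta,r_0)$. Let $y\in B_d(z',R)\cap\Gamma_{a_0}(\theta)$. By Lemma 2.2(d) and (c), both $d(y+te_\zeta,w'+te_\zeta)$ and $d(w'+te_\zeta,w)$ are bounded. By (9), $y+te_\zeta\in\Gamma_{a_1}(\theta)$. This proves (12).

Now go through the layers $H\cap\{2^{-k-1}<\delta\le2^{-k}\}$ in order of increasing $k$. In each, select a maximal family of points whose sets $\Delta(z)$ are disjoint from one another and from those already selected. These sets are nonempty and open, so only countably many points $z_j$ are selected. Every $z'\in H$ satisfies the hypothesis of (12) with some $z=z_j$. By (11) and (10), the measure to be estimated is at most
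$$C\sum_j\frac{V(z_j)}{\delta(z_j)}\le\frac C\eta\sum_j\sigma(U\cap\Delta(z_j))\le\frac C\eta\,\sigma(U).\qquad\square$$

**LEMMA 2.4.** *Let $W$ be relatively closed in $D$, let $a>1$, and let $E$ be the set of $\theta$ at which $W\cap\Gamma_a(\theta)$ does not accumulate. For almost every $\theta\in E$:*

(i) *$\Theta_W(z)\to0$ as $z\to\theta$ in $\mathcal A_R(\theta)$, for every $R$;*

(ii) *$\mathbb P_\theta$-a.s., $Z_t\notin W$ for all $t$ sufficiently near $\tau$.*

PROOF. The set $E$ is the union of the compact sets $E_k=\partial D\setminus S_a(W\cap\{\delta<1/k\})$. Fix $k$, and for $r<1/k$ let $W_r=\{z\in W:\operatorname{dist}(z,E_k)\le r\}$. Then
$$S_a(W_r)\subset\{\theta:0<\operatorname{dist}(\theta,E_k)\le(1+a)r\}.$$
Both the $\sigma$-measure and the $\omega$-measure of this set tend to zero with $r$.

By Lemma 2.2(b), $\Theta_W=\Theta_{W_r}$ near each point of $E_k$. By Lemma 2.3, the set of $\theta\in E_k$ where the upper limit of $\Theta_W$ in $\mathcal A_R(\theta)$ exceeds $\eta$ has outer measure at most $C\eta^{-1}\sigma(S_a(W_r))$, for every small $r$. So it is null. Taking rational $\eta$ and $R$ proves (i).

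A path that ends in $E_k$ and visits $W$ at times arbitrarily near $\tau$ hits every $W_r$. By Lemma 2.1(i), such paths have $\mathbb P$-probability zero. Disintegrating $\mathbb P$ proves (ii). $\square$

### 2.5. Plurisubharmonic functions.

In this section $v$ is plurisubharmonic on $D$ and $F=F_\lambda$ is nonempty.

**LEMMA 2.5.** *For $r>0$, the function*
$$\psi_r(z)=\log^+\frac{4r}{\operatorname{dist}(z,F)}$$
*is plurisubharmonic on $\{z\in D\setminus F:\delta(z)>4r\}$.*

PROOF. Fix $z$ in this set, and let $\Omega=B(z,\delta(z))\cap\{v<\lambda\}$. A strict sublevel set of a plurisubharmonic function on a ball is a pseudoconvex open set. Hence $-\log\operatorname{dist}(\cdot,\partial\Omega)$ is plurisubharmonic on $\Omega$ [11, Section 2.6]. Near $z$, the distance to $\partial B(z,\delta(z))$ exceeds $4r$, so $\psi_r=\log^+(4r/\operatorname{dist}(\cdot,\partial\Omega))$ there. $\square$

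**PROPOSITION 2.2.** *For every $R>0$ there are $R',\eta,h>0$, independent of $v$, $\lambda$ and $\theta$, with the following property. If $F\subset\{\delta\le h\}$ and $F$ meets $\mathcal A_R(\theta)$, then $\Theta_F(x)>\eta$ for some $x\in\mathcal A_{R'}(\theta)$.*

PROOF. Let $z\in F\cap\mathcal A_R(\theta)$ and $e=e_\theta$. By Lemma 2.2(b) and (e), there is $t_0\in(0,r_0]$, depending on $R$, such that if $h\le t_0$, then every point $x$ of the segment
$$I=\{z+te:0\le t\le t_0\}$$
satisfies $B_d(x,R+1)\subset B(\theta,r_0)$. Choose $y\in B_d(z,R)\cap\Gamma_{a_0}(\theta)$. By Lemma 2.2(d) and (9), $z+te$ is within bounded $d$-distance of $y+te\in\Gamma_{a_1}(\theta)$. Lemma 2.2(e) then gives $I\subset\mathcal A_{R'}(\theta)$ for a suitable $R'$. Suppose that $\Theta_F\le\eta$ on $I$. I obtain a contradiction when $\eta$ and $h$ are small.

*Choice of constants.* By Lemma 2.2(a) and (d), we can fix a small $b\in(0,1/(4A))$ and a large $L\ge2/c_0$ so that the following holds. For $x\in I$, write
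$$Q_s=\Phi_x(sb\mathbb B)\quad(1\le s\le2),\qquad x'=x+L\delta(x)e.$$
Then, whenever $x'\in I$,
$$Q_2+te\subset B_d(x+te)\quad(0\le t\le L\delta(x)),\qquad Q_2+L\delta(x)e\subset B_d(x',b/A).\tag{13}$$
The second inclusion uses $\varepsilon>0$. By (1) and Lemma 2.2(b), fix $\kappa>0$ such that
$$\delta\ge10\kappa\delta(x)\quad\text{on }B_d(x+te),\qquad x\in I,\ 0\le t\le r_0.\tag{14}$$
Call $x\in I$ *clear* if $\operatorname{dist}(B_d(x,b/A),F)\ge\kappa\delta(x)$.

*Claim: if $x,x'\in I$ and $x'$ is clear, then $x$ is clear.* Put $r=\kappa\delta(x)$ and $N=\lceil L/\kappa\rceil$. For $0\le j\le N$, put
$$s_j=2-j/N,\qquad y_j=(1-j/N)L\delta(x)e.$$
I show by induction that
$$\operatorname{dist}(Q_{s_j}+y_j,F)\ge r.\tag{15}$$
For $j=0$ this follows from (13), because $x'$ is clear and $\delta(x')\ge2\delta(x)$.

Assume (15) for some $j<N$. By (13), (14) and Lemma 2.5, the function
$$\varphi(\xi)=\psi_r(\Phi_x(\xi)+y_j)$$
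is plurisubharmonic on $s_jb\mathbb B$, and $0\le\varphi\le\log4$ there. If $\varphi(\xi)>0$, then $\Phi_x(\xi)+y_j$ is within $4r$ of $F$. By (13) and (14) it belongs to $F^+\cap B_d(x+y_j)$. Since $x+y_j\in I$, Lemma 2.2(b) and (c) bound the volume of this set by $C\eta V(x)$. By (8),
$$\operatorname{vol}\{\xi\in s_jb\mathbb B:\varphi(\xi)>0\}\le C\eta.$$
Fix $\eta$ so that $C\eta$ is at most half the volume of a Euclidean ball of radius $b/N$. The sub-mean value inequality on such balls gives $\varphi\le\log2$ on $s_{j+1}b\mathbb B$. In other words,
$$\operatorname{dist}(Q_{s_{j+1}}+y_j,F)\ge2r.$$
Since $|y_{j+1}-y_j|\le r$, (15) holds for $j+1$. The case $j=N$ proves the claim, because $B_d(x,b/A)\subset Q_1$.

*Conclusion.* Let $z_0=z$ and $z_{k+1}=z_k'$. Since $\delta$ at least doubles at each step, there is a last $z_k$ in $I$. Write $z_k=z+te$. Then $t+L\delta(z_k)>t_0$ and $t\le\delta(z_k)/c_0$, so
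$$\delta(z_k)\ge t_1:=t_0/(L+1/c_0).$$
Take $h=\min(t_0,\kappa t_1)$. Since $F\subset\{\delta\le h\}$, (14) shows that $z_k$ is clear. Applying the claim repeatedly, $z$ is clear. This contradicts $z\in F$. $\square$

### 2.6. Convergence results.

PROOF OF THEOREM 1.1. Let $\lambda>v_N(\theta)$ and $a>1$. For small $r$, every point with $r\le|z-\theta|\le2r$ and $v(z)>\lambda$ lies outside $\Gamma_a(\theta)$, and so has $\delta(z)\le2r/a$. By Lemma 2.1(ii),
$$\limsup_{r\to0}\mathbb P_\theta(Y_r(v)>\lambda)\le Ca^{-\beta}.$$
Letting $a\to\infty$ shows that the probability tends to zero.

If $\lambda<v_N(\theta)$, some cone $\Gamma_a(\theta)$ contains points $z_k\to\theta$ with $v(z_k)>\lambda$. Put $r_k=\frac34|z_k-\theta|$. The closed ball of radius $\delta(z_k)/4$ about $z_k$ lies in $\{r_k\le|z-\theta|\le2r_k\}$. Proposition 2.1 gives $\mathbb P_\theta(Y_{r_k}(v)>\lambda)\ge c_a$. This proves the equality.

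If $\lambda>v_B(\theta)$, then $\mathbb P_\theta$-a.s. $Y_r(v)\le\lambda$ for all small $r$, which proves the inequality. For the last assertions take $v=|u-\ell|$. $\square$

PROOF OF THEOREM 1.2. Apply Lemma 2.4 to $W=F_\lambda$ for all rational $\lambda$ and all rational apertures, and take $\theta$ outside the resulting null set. Let $a>1$, and let $\lambda$ be a rational number larger than the upper limit of $v$ in $\Gamma_a(\theta)$. Then both conclusions of Lemma 2.4 hold at $\theta$ for $F_\lambda$.

The second conclusion gives $v_B(\theta)\le\lambda$. Together with Theorem 1.1, this proves the second equality.

Next I show that $v$ is bounded above on each $\mathcal A_R(\theta)$. Take $R',\eta,h$ from Proposition 2.2. By Lemmas 2.4(i) and 2.2(e), there is $t>0$ such that $\Theta_{F_\lambda}\le\eta$ on $\mathcal A_{R'}(\theta)\cap\{\delta<t\}$. Since $v$ is bounded above on compact sets, $F_M$ lies as close to $\partial D$ as we wish when $M$ is large. So we can choose $M>\lambda$ such that $F_M\subset\{\delta\le h\}$ and $\Theta_{F_M}=0$ on $\{\delta\ge t\}$. As $F_M\subset F_\lambda$, it follows that $\Theta_{F_M}\le\eta$ on all of $\mathcal A_{R'}(\theta)$. By Proposition 2.2, $v<M$ on $\mathcal A_R(\theta)$.

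Now fix $R$, and let $M>\lambda$ bound $v$ on $\mathcal A_{R+1}(\theta)$. For $z\in\mathcal A_R(\theta)$, the map $\Phi_z$ sends $\frac1{2A}\mathbb B$ into $B_d(z)\subset\mathcal A_{R+1}(\theta)$. The sub-mean value inequality for $v\circ\Phi_z$, with (8), gives
$$v(z)\le\lambda+C(M-\lambda)\Theta_{F_\lambda}(z).$$
The last term tends to zero as $z\to\theta$. Hence the upper limit in $\mathcal A_R(\theta)$ is at most that in $\Gamma_a(\theta)$. The reverse inequality follows from $\Gamma_{a_0}(\theta)\subset\mathcal A_R(\theta)$ and the second equality. $\square$

PROOF OF THEOREM 1.3. I claim that
$$\sigma\{\theta:\mathcal A_R(\theta)\cap F_\lambda\ne\emptyset\}\le C\sigma(S_a(F_\lambda)).$$
If $F_\lambda\subset\{\delta\le h\}$, this follows from Proposition 2.2 and Lemma 2.3. Otherwise $S_a(F_\lambda)$ contains a surface ball of radius $(a-1)h$, and the claim is trivial. Apply it at the levels $\lambda+1/k$ and let $k\to\infty$ to get (4).

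The upper bound in (5) follows in the same way from Lemma 2.1(i). If $N_av(\theta)>\lambda$, then $\mathbb P_\theta(v^*>\lambda)\ge c_a$ by Proposition 2.1, and integrating against $\omega$ gives the lower bound. The final assertion holds because $N_{a_0}v\le M_Rv$, and $d\omega/d\sigma\asymp1$ on $C^{1,\gamma}$ domains [21]. $\square$

PROOF OF COROLLARY 1.1. Under $\mathbb P$, the process $u(Z_t)$, $t<\tau$, is a time-changed linear Brownian motion. So almost surely it either has a finite limit or has upper limit $+\infty$ and lower limit $-\infty$. The same then holds $\mathbb P_\theta$-a.s. for almost every $\theta$. For such $\theta$, either $u_B(\theta)=-(-u)_B(\theta)$ is finite or $u_B(\theta)=(-u)_B(\theta)=+\infty$. Apply Theorem 1.2 to $u$ and $-u$. $\square$

## 3. Examples.

### 3.1. Admissible metrics.

Suppose that, for some fixed $s>0$,
$$\|w-z\|_z<s\quad\Longrightarrow\quad w\in D,\quad\delta(w)\asymp\delta(z),\quad\|\cdot\|_w\asymp\|\cdot\|_z.\tag{16}$$
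Then (M2) holds with affine maps $\Phi_z$, since every complex norm on $\mathbb C^n$ is within a dimensional factor of a Hermitian one. Example (a) is now immediate, with $\varepsilon=1$.

*Domains of class $C^{1,\gamma}$.* Let $p=1/(1+\gamma)$ and
$$\|X\|_z=\frac{|\partial\rho(z)X|}{\delta(z)}+\frac{|X|}{\delta(z)^p}.$$
Condition (M1) is clear. If $\|w-z\|_z<s\le1$, then
$$|\rho(w)-\rho(z)|\le Cs\delta(z),\qquad|\partial\rho(w)-\partial\rho(z)|\le C\delta(z)^{1-p}.$$
Since $-\rho\asymp\delta$ on $D$, this gives (16) for small $s$. If $|z-w|\le K\delta(w)$, then $\delta(z)\le(1+K)\delta(w)$ and
$$|\partial\rho(w)X|\le|\partial\rho(z)X|+C_K\delta(w)^\gamma|X|.$$
As $1-\gamma\le p$, (M3) follows with $\varepsilon=p$.

Let $z$ belong to the set (3). To show $z\in\mathcal A_{R(\alpha)}(\theta)$, we may assume by compactness that $\delta(z)$ is small. On the segment $[\theta,z]$ we have $|\rho|\le C_\alpha\delta(z)$. Translate it by $M\delta(z)e_\theta$, with $M=M(\alpha)$ large. By Taylor's formula at $\theta$, the points $y$ of the new segment lie in $D$ and satisfy $\delta(y)\asymp\delta(z)$ and $\|z-\theta\|_y\le C_\alpha$. So the new segment has bounded length. One endpoint is in $\Gamma_{a_0}(\theta)$, and the other is within bounded $d$-distance of $z$ by Lemma 2.2(c). This completes (b).

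*Convex domains of finite type $m$.* Let $1/\|X\|_z$ be the largest $r$ such that $z+\lambda X\in D$ for all complex $|\lambda|<r$. This is a norm, and it is well known to be within a factor of two of the Kobayashi metric. We have $\max_{|X|=1}\|X\|_z=1/\delta(z)$. Convexity gives $\frac23\|\cdot\|_z\le\|\cdot\|_w\le2\|\cdot\|_z$ when $\|w-z\|_z\le\frac12$. So (M1) and (16) hold.

Take a convex defining function $\rho$, smooth near $\partial D$. For $|X|=1$, let $b_l(z,X)$ be the sum of the moduli of the Taylor coefficients of degree $l$ of $\lambda\mapsto\rho(z+\lambda X)$ at $0$. Near $\partial D$, finite type and Taylor's formula give (see [18])
$$\sum_{l=1}^mb_l(z,X)\ge c,\qquad\|X\|_z\asymp\sum_{l=1}^m\Big(\frac{b_l(z,X)}{\delta(z)}\Big)^{1/l}.$$
In particular $1\le C\delta(z)^{1/m}\|X\|_z$ on $D$. This gives (M3), with $\varepsilon=1/m$, when $\delta(w)$ is bounded below. For small $\delta(w)$ and $|z-w|\le K\delta(w)$, the Lipschitz continuity of $b_l$ gives
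$$\Big(\frac{b_l(w,X)}{\delta(w)}\Big)^{1/l}\le\Big(\frac{\delta(z)}{\delta(w)}\Big)^{1/l}\Big(\frac{b_l(z,X)}{\delta(z)}\Big)^{1/l}+C_K,\tag{17}$$
and (M3) follows again.

*Pseudoconvex domains of finite type $m$ in $\mathbb C^2$.* I use the following results of Catlin [6, Theorem 1 and Section 1]. Near a boundary point, choose coordinates with $\rho_{z_2}\ne0$. The Bergman and Kobayashi metrics are both comparable to
$$\frac{|\partial\rho(z)X|}{\delta(z)}+\frac{|X|}{q(z,\delta(z))},\qquad\text{where}\quad\frac1{q(z,t)}\asymp\sum_{l=2}^m\Big(\frac{C_l(z)}t\Big)^{1/l}.$$
The functions $C_l\ge0$ are Lipschitz, with sum bounded below. There are polynomial automorphisms
$$\Psi_z(\xi)=\Big(z_1+\xi_1,\ z_2+d_0\xi_2+\sum_{k=1}^md_k\xi_1^k\Big),$$
with coefficients smooth in $z$, such that
$$\rho(\Psi_z(\xi))=\rho(z)+\operatorname{Re}\xi_2+\sum_{j,k\ge1,\ j+k\le m}a_{jk}\xi_1^j\bar\xi_1^k+O(|\xi_1|^{m+1}+|\xi_2||\xi|)$$
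and $|a_{jk}|q(z,t)^{j+k}\le t$. Finally, $q(\cdot,t)\asymp q(z,t)$ on the image under $\Psi_z$ of $\{|\xi_1|<q(z,t),\ |\xi_2|<t\}$.

Take the Bergman metric. Then (M1) is clear, and (M3) follows from (17), applied to $|\partial\rho(z)X|$ and to the $C_l$. For a small fixed $s$, put
$$\Phi_z(\xi)=\Psi_z\big(s\,q(z,\delta(z))\xi_1,\ s\,\delta(z)\xi_2\big).$$
Its Jacobian is constant. On $\mathbb B$, the Taylor expansion above gives
$$|\rho\circ\Phi_z-\rho(z)|\le Cs\delta(z),\qquad|\partial_{\xi_1}(\rho\circ\Phi_z)|\le Cs\delta(z),\qquad|\partial_{\xi_2}(\rho\circ\Phi_z)|\asymp s\delta(z).$$
Hence $\delta\circ\Phi_z\asymp\delta(z)$, and the pulled-back metric is comparable to $|X_1|+|X_2|$. This is (M2) near $\partial D$. On a compact subset of $D$, take $\Phi_z(\xi)=z+s\xi$. This completes (c).

### 3.2. Sharpness.

PROOF OF THEOREM 1.4. (i) Put $r_k=|z_k-\theta|$ and pass to a subsequence with $\delta(z_k)/r_k\to0$. Let $\ell(z)=1-\langle z,\theta\rangle$ and $q_k=\operatorname{Re}\ell(z_k)$. Since
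$$\delta(z)\le\operatorname{Re}\ell(z)\le\delta(z)+\tfrac12|z-\theta|^2,$$
we have $\eta_k:=q_k/r_k\to0$. Define
$$g_k(z)=\frac{\langle z-\theta,z_k-\theta\rangle}{r_k^2}\Big(\frac{2q_k}{\ell(z)+\overline{\ell(z_k)}}\Big)^2.$$
Then $g_k$ is holomorphic on $\mathbb B$, $g_k(z_k)=1$, and
$$|g_k(z)|\le\frac{|z-\theta|}{r_k}\cdot\frac{4q_k^2}{(q_k+\delta(z))^2}.$$
So $g_k\to0$ locally uniformly, and each $g_k$ tends to zero at $\theta$.

On $W_k=\{|g_k|\ge\frac12\}$ we have $|z-\theta|\ge r_k/8$. On the part of $W_k$ where $r\le|z-\theta|\le2r$, with $r=2^jr_k$ and $j\ge-3$, we also have $\delta(z)\le4\eta_k2^{-j/2}r$. Summing Lemma 2.1(ii) over $j$ gives $\mathbb P_\theta(T_{W_k}<\tau)\le C\eta_k^\beta$.

Pass to a further subsequence with $\sum_k\eta_k^\beta<\infty$ and $|g_j(z_k)|\le\frac12$ for $j\ne k$. The function
$$u=\operatorname{Re}\sum_{k\ge1}k\,g_k^{\,k}$$
is pluriharmonic, and $u(z_k)\ge k-2$. By the Borel–Cantelli lemma, $\mathbb P_\theta$-almost every path meets only finitely many $W_k$. Along such a path all but finitely many terms are bounded by $k2^{-k}$, and each term tends to zero. Hence $u(Z_t)\to0$.

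(ii) Let $D=\mathbb D^2$ be the bidisc, with $\|X\|_z=\max_j|X_j|/(1-|z_j|)$. This metric is comparable to the Kobayashi metric. It satisfies (M1), (16), and (M3) with $\varepsilon=0$.

Let $E\subset\mathbb D$ be a Cantor set of positive area, and let $w_k\in\mathbb D\setminus E$ be a sequence dense in $\mathbb D$. By Runge's theorem, there are polynomials $p_k$ and numbers $s_k\in(0,1)$ such that $|p_k(w_k)|>k$, and $|p_k|\le2^{-k}$ within distance $s_k$ of $E$. Choose integers $N_k$ so that $|z_1^{N_k}p_k(z_2)|\le2^{-k}$ on the part of $D$ where $1-|z_1|\ge s_k/k$. Then
$$v(z)=\sum_{k\ge1}|z_1^{N_k}p_k(z_2)|$$
is continuous and plurisubharmonic on $D$.

Let $\theta\in\partial\mathbb D\times E$, a set of positive surface measure. If $z\in\Gamma_a(\theta)$ and $k\ge a$, then either $1-|z_1|\ge s_k/k$ or $|z_2-\theta_2|<s_k$. In both cases the $k$th term is at most $2^{-k}$. So $v$ is bounded in every cone at $\theta$.

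Now take a subsequence with $w_k\to\theta_2$, and choose $t_k\to1$, $t_k<1$, with $t_k^{N_k}|p_k(w_k)|>k$. The points $(t_k\theta_1,w_k)$ tend to $\theta$, and their $d$-distance from $(t_k\theta_1,\theta_2)$ tends to zero. They therefore eventually lie in each $\mathcal A_R(\theta)$, while $v(t_k\theta_1,w_k)>k$. $\square$
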